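\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\osc}{\operatorname*{osc}}

\title{A short proof of the thin layer asymptotics\\ for a non-local double layer model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a non-neutral electrolyte, the solution of the charge-conserving Poisson--Boltzmann equation blows up at the charged surface as the Debye length $\e$ tends to zero. For a ball, C.-C.~Lee obtained two-term pointwise expansions of this boundary layer, treating its different scales separately. We give a short, elementary proof. One integration by parts shows that the squared field and the counter-ion density are proportional up to a bounded error, and the bound is supplied by the prescribed number of ions. This yields a single formula, with an explicit remainder, at all distances $o(\e)$ from the boundary. Lee's theorems on boundary concentration and on capacitance follow in a few lines each. We also reprove his blow-up theorem for arbitrary domains, without its restriction on the valences.
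\end{abstract}

{\footnotesize\noindent
\textbf{Mathematics Subject Classification.} 34E05, 35B25, 35Q92, 35R09.\\
\textbf{Keywords.} Charge-conserving Poisson--Boltzmann equation, boundary layer, contact relation, concentration, capacitance.}

\section{Introduction}

When a closed electrolyte contains more charge of one sign than of the other, the surplus gathers at the wall and forms an electrical double layer. At equilibrium the potential solves the charge-conserving Poisson--Boltzmann equation. This equation is non-local because the total amount of each species is prescribed. Lee \cite{Lee} described its boundary layer in the limit of small Debye length. The purpose of this paper is to give a much shorter proof of his results, centred on the pointwise description of the layer \cite[Theorem~5.1]{Lee}.

\subsection{The problem and earlier work}

Let $\Omega\subset\mathbb{R}^N$, $N\ge2$, be a bounded smooth domain, let $g\in C^\infty(\overline\Omega)$ be positive, and fix $A,B,p,q>0$ with $A\neq B$. Write $\av{\cdot}$ for the mean over $\Omega$ and put $\cL=\e^2\nabla\cdot(g\nabla\,\cdot\,)$. We study two problems.

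\begin{itemize}
\item[\textbf{(N)}] The Neumann problem
\begin{equation}\label{eq}
\cL u=\frac{Ae^{pu}}{\av{e^{pu}}}-\frac{Be^{-qu}}{\av{e^{-qu}}}\ \text{ in }\Omega,\qquad
\e^2\partial_\nu u=-\sigma\ \text{ on }\partial\Omega,\qquad \av u=0,
\end{equation}
where $\nu$ is the outer normal and $\sigma=|\Omega|(B-A)/\int_{\partial\Omega}g$.
\item[\textbf{(N*)}] Its radial case: $\Omega=\{|x|<R\}$, $g=g(r)$ and $u=U(r)$, with $r=|x|$. Here $\sigma=R(B-A)/(Ng(R))$.
\end{itemize}

For existence and uniqueness see \cite{Lee14,Lee}. Our arguments apply to any solution in $C^2(\Omega)\cap C^1(\overline\Omega)$. The radial solution with a Robin condition differs from $U$ by an additive constant, so it needs no separate treatment.

One-dimensional layers for symmetric electrolytes were analysed in \cite{LHLL}; see also \cite{LR} for the non-neutral case. Lee \cite{Lee} treated (N*) for arbitrary valences $p,q$. Later work that we know of concerns other regimes. Lyu, Lee and Lin \cite{LLL} study a one-dimensional model with one dominant species. Lyu and Lin \cite{LL} obtain expansions in general domains under global neutrality, where the potential stays bounded. Lee, Moon and Yang \cite{LMY} treat bounded layers for a non-local diffusion coefficient. We know of no proof of the theorems of \cite{Lee} other than the original one.

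The substitution
\begin{equation}\label{sym}
(u,A,B,p,q)\longmapsto(-u,B,A,q,p)
\end{equation}
preserves \eqref{eq}. \emph{We therefore assume $0<A<B$}, so that $\sigma>0$. Every statement has a counterpart for $A>B$, obtained from \eqref{sym}.

Constants, including those implied by $O(\cdot)$ and $\lesssim$, are independent of $\e$ and of the point considered. We write $a\sim b$ if $a/b\to1$ and $a\ll b$ if $a/b\to0$ as $\e\downarrow0$. Theorem numbers in \cite{Lee} refer to the arXiv version.

\subsection{Densities, lengths and capacitance}

The anion density, the cation density and the net charge density are
\[
n_-=\frac{Ae^{pu}}{\av{e^{pu}}},\qquad n_+=\frac{Be^{-qu}}{\av{e^{-qu}}},\qquad \rho=n_+-n_-.
\]
Thus $\av{n_-}=A$ and $\av{n_+}=B$. The substitution \eqref{sym} changes the sign of $\rho$. In the ball we use the distance $d$ to the wall and the Gouy--Chapman length $\ell$:
\begin{equation}\label{ell}
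d=R-r,\qquad \ell=\frac{2\e^2}{q\sigma}=\ell_0\e^2,\qquad \ell_0=\frac{2Ng(R)}{qR(B-A)}.
\end{equation}
Following \cite{Lee}, the capacitance of the shell $[r,R]$ is
\[
\mathscr C(r)=\frac{1}{U(r)-U(R)}\int_r^R s^{N-1}\rho(s)\dd s.
\]

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{s2} presents the results and the method, and Section~\ref{s3} contains the basic estimates. Sections~\ref{s4}, \ref{s5} and~\ref{s6} treat concentration, the pointwise expansion and capacitance. The proof of the main result, Theorem~\ref{main}, consists of Lemmas~\ref{sign}--\ref{bulk} and Section~\ref{s51}.

\section{Overview of the results}\label{s2}

\subsection{Blow-up in a general domain}

\begin{theorem}\label{general}
Let $u$ solve \textup{(N)} and let $\e>0$.
\begin{itemize}
\item[(I)] The maximum of $u$ is attained in $\Omega$, its minimum is attained on $\partial\Omega$, and $0<\max u\le\frac1q\log\frac BA$.
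\item[(II)] We have $u\le-\frac2q\log\frac1\e+C$ on all of $\partial\Omega$. Hence $\osc_{\overline\Omega}u\ge\frac2q\log\frac1\e-C$.
\item[(III)] For each compact $K\subset\Omega$ there is $M_K>0$ such that $\osc_Ku\le e^{-M_K/\e}\osc_{\overline\Omega}u$ for $\e\le1$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem~2.2]{Lee}, which assumes $p\le q$ and gives (II) at one boundary point, with $\frac1q$ in place of $\frac2q$.

\subsection{The layer in a ball}

\noindent\textbf{(A) Concentration (Theorem~\ref{conc}).}
Both $\rho$ and $(\e U')^2$ converge to explicit multiples of the Dirac mass at $r=R$. This is \cite[Theorem~4.1]{Lee}.

\medskip\noindent\textbf{(B) Pointwise description (Theorem~\ref{main}).}
Whenever $d\ll\e$,
\[
U=\frac2q\log\frac{d+\ell}{\e}+\frac1q\log\frac{qA}{2g(R)}+o(1),\qquad
U'\sim-\frac{2}{q(d+\ell)},\qquad
\rho\sim\frac{2g(R)\e^2}{q(d+\ell)^2}.
\]
This is the classical Gouy--Chapman profile (see \cite{And}). The various cases of \cite[Theorems~5.1 and~5.2]{Lee} arise from comparing $d$ with $\ell$. In particular, the curvature $1/R$ and the surplus $B-A$ enter only through $\ell$. This explains Lee's finding that they matter only for $d=O(\e^2)$.

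\medskip\noindent\textbf{(C) Capacitance (Theorem~\ref{cap}).}
The capacitance has an explicit positive limit when $d\sim\gamma\e^2$, and it tends to zero when $d\gg\e^2$. This is \cite[Theorem~6.1]{Lee}.

\subsection{The difficulty and the method}

The two means in \eqref{eq} are unknown, and the boundary slope has order $\e^{-2}$. The proof in \cite{Lee} bounds the means by an inverse H\"older inequality and then uses an energy identity together with a Poho\v{z}aev identity. Both identities have remainders involving $\int U'^2$, which are controlled by a separate gradient estimate. The limits of the means are then computed, and a perturbed first-order equation is integrated with an auxiliary exponent tuned to each scale.

Two observations remove most of these steps. First, if the potential is measured from the level at which $n_+=n_-$, it has a sign, and the bounds on the means become immediate. Second, multiplying the radial equation by its own flux $gr^{N-1}U'$ produces no gradient remainder. The only remainder is an integral of the ion densities, whose totals are given. The resulting relation between field and density contains no unknown coefficient and can be integrated directly.

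The ingredients have precedents. The neutral level is used as a reference potential in \cite{LL}. Lemma~\ref{contact} is a version of the contact relation of double layer theory \cite{HBL}; see \cite{MTT} for curved walls. Multiplying by the flux is a standard device for radial equations. The substitution $e^{qU/2}$, which we use in the form $n_+^{-1/2}$, appears in \cite[Section~5]{Lee}, and exponential decay is obtained by comparison there too. The logarithmic barrier used for Theorem~\ref{general} is of the kind familiar from blow-up solutions of $\Delta u=e^u$ \cite{LM}. Our contribution is the argument that combines them. No estimate from these papers is assumed. We use only the maximum principle, Hopf's lemma and the solvability of the linear Dirichlet problem \cite{GT}.

\section{Basic estimates}\label{s3}

\subsection{Estimates for problem (N)}

Let $c$ be the unique number such that
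\[
\frac{Ae^{pc}}{\av{e^{pu}}}=\frac{Be^{-qc}}{\av{e^{-qu}}}=:m,
\]
and put $v=c-u$. Then
\begin{equation}\label{v}
n_+=me^{qv},\qquad n_-=me^{-pv},\qquad \cL v=\rho,\qquad \e^2\partial_\nu v=\sigma,\qquad \av v=c.
\end{equation}

\begin{lemma}\label{sign}
For every $\e>0$ we have $v>0$ and
\[
n_-\le m\le n_+,\qquad A\le m\le B,\qquad \rho\ge qAv,\qquad m-A\le pBc.
\]
\end{lemma}

\begin{proof}
Since $\partial_\nu v>0$, the minimum of $v$ is attained at an interior point, and there $\rho=\cL v\ge0$. As $\rho$ has the sign of $v$, we get $v\ge0$. Since $\cL v$ is a bounded multiple of $v\not\equiv0$, the strong maximum principle gives $v>0$.

Hence $n_-\le m\le n_+$, and taking means gives $A\le m\le B$. Finally, $\rho\ge m(e^{qv}-1)\ge qAv$ and $m-A=m\av{1-e^{-pv}}\le pB\av v$.
\end{proof}

Let $\varphi\in C^\infty(\overline\Omega)$ solve $-\nabla\cdot(g\nabla\varphi)=1$ in $\Omega$ with $\varphi=0$ on $\partial\Omega$. It is positive in $\Omega$ and independent of $\e$.

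\begin{lemma}\label{decay}
There is $\lambda>0$ such that, for $\e\le1$ and every constant $k\in[0,\min v]$,
\[
v-k\le(\max v-k)\,e^{-\lambda\varphi/\e}\quad\text{in }\overline\Omega.
\]
\end{lemma}

\begin{proof}
For a small fixed $\lambda$, the function $E=e^{-\lambda\varphi/\e}$ satisfies
\[
\cL E=(\lambda^2g|\nabla\varphi|^2+\e\lambda)E\le qAE.
\]
By Lemma~\ref{sign}, $w=v-k-(\max v-k)E$ satisfies $\cL w\ge qAw$, so it has no positive interior maximum. Also $w\le0$ on $\partial\Omega$. Hence $w\le0$.
\end{proof}

The next proof is not needed for the results in the ball.

\begin{proof}[Proof of Theorem~\ref{general}]
(I) The extrema are located by $\partial_\nu u<0$ and $\cL u=-\rho\le0$. Since $u$ is non-constant with mean zero, $\max u>0$. Moreover $u\le c$, and Jensen's inequality gives $e^{qc}\le\av{e^{qv}}=B/m\le B/A$.

(II) By Hopf's lemma, $\varphi+g|\nabla\varphi|^2$ has a positive minimum on $\overline\Omega$. Put
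\[
w=-\frac2q\log\frac{H(\varphi+H\e^2)}{\e}.
\]
For a large constant $H$ independent of $\e$,
\[
\cL w=\frac{2H^2}{q}\bigl(\varphi+H\e^2+g|\nabla\varphi|^2\bigr)e^{qw}\ge Be^{qw}\ \text{ in }\Omega,\qquad
\e^2\partial_\nu w=\frac{2|\nabla\varphi|}{qH}<\sigma\ \text{ on }\partial\Omega.
\]
Since $\cL v\le Be^{qv}$, the function $w-v$ has no positive maximum, either inside or on the boundary. Thus $u\le c-w$. On $\partial\Omega$ this gives $u\le\frac1q\log\frac BA+\frac2q\log(H^2\e)$.

(III) Apply Lemma~\ref{decay} with $k=\min v$, and take $M_K=\lambda\min_K\varphi$.
\end{proof}

\subsection{Estimates for problem (N*)}

From now on the problem is radial. By \eqref{v}, the flux $J=gr^{N-1}v'$ satisfies
\begin{equation}\label{gauss}
\e^2J(r)=\int_0^rs^{N-1}\rho\dd s.
\end{equation}
Therefore $v'=-U'>0$ on $(0,R]$, and $n_+$ and $\rho$ are increasing. The following lemma is the key step.

\begin{lemma}\label{contact}
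Uniformly for $r\in[0,R]$ and $\e>0$,
\begin{equation}\label{key}
\frac q2\,\e^2g\,v'^2=n_++O(1).
\end{equation}
\end{lemma}

\begin{proof}
Put $P=n_+/q+n_-/p$ and $G=gr^{2N-2}$. Then $P'=\rho v'$, so \eqref{gauss} gives
\[
\frac{\e^2}{2}(J^2)'=Jr^{N-1}\rho=GP'.
\]
Integrate by parts over $(0,r)$ and divide by $G(r)$:
\begin{equation}\label{identity}
\frac{\e^2}{2}\,g\,v'^2=P-\frac1{G(r)}\int_0^rG'P\dd s.
\end{equation}
For $s\le r$ we have $|G'(s)|\lesssim s^{2N-3}\le r^{N-2}s^{N-1}$, and $P\lesssim n_+$ by Lemma~\ref{sign}. Since $n_+$ is increasing, its mean over $\{|x|<r\}$ is at most $\av{n_+}=B$. Hence
\[
\Bigl|\int_0^rG'P\dd s\Bigr|\lesssim r^{N-2}\int_0^rs^{N-1}n_+\dd s\le\frac BN\,r^{2N-2}\lesssim G(r).
\]
Finally, $qP=n_++O(1)$ because $n_-\le B$.
\end{proof}

\begin{lemma}\label{bulk}
For small $\e$,
\begin{equation}\label{cm}
v(R)=\frac2q\log\frac1\e+O(1),\qquad 0\le c\lesssim\e\log\frac1\e,\qquad 0\le m-A\lesssim\e\log\frac1\e.
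\end{equation}
Moreover, there is $M>0$ such that
\begin{equation}\label{int}
|U|\lesssim\e\log\frac1\e\quad\text{and}\quad|U'|+\rho\le e^{-Md/\e}\qquad\text{whenever }d\ge\e\Bigl(\log\frac1\e\Bigr)^2.
\end{equation}
\end{lemma}

\begin{proof}
At $r=R$, \eqref{key} reads $me^{qv(R)}=\frac q2g(R)\sigma^2\e^{-2}+O(1)$. Since $A\le m\le B$, this gives the first claim.

In the ball, $\varphi(r)=\int_r^R\frac{s}{Ng(s)}\dd s\gtrsim d$. So Lemma~\ref{decay} with $k=0$ yields, for some $M>0$,
\begin{equation}\label{vdecay}
v\lesssim e^{-2Md/\e}\log\frac1\e\quad\text{on }[0,R].
\end{equation}
Taking the mean bounds $c=\av v$, and Lemma~\ref{sign} then bounds $m-A$.

Now let $d\ge\e(\log\frac1\e)^2$. By \eqref{vdecay}, $v\le\e$. This bounds $U=c-v$ and also gives $\rho\lesssim v$. Since $\rho$ is increasing, \eqref{gauss} gives $\e^2gv'\le r\rho/N$. Thus $|U'|+\rho\lesssim\e^{-2}e^{-2Md/\e}\log\frac1\e$, and \eqref{int} follows because $\e^{-2}\log\frac1\e\ll e^{Md/\e}$.
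\end{proof}

\section{Concentration at the boundary}\label{s4}

We write $f_\e\rightharpoonup a\delta_R$ if $\int_0^Rhf_\e\dd r\to ah(R)$ for every $h\in C([0,R])$.

\begin{theorem}\label{conc}
Let $U$ solve \textup{(N*)} and put $Q=R(B-A)/N$. As $\e\downarrow0$,
\[
\rho\rightharpoonup Q\delta_R,\qquad e^{-qU}-1\rightharpoonup\frac QA\delta_R,\qquad(\e U')^2\rightharpoonup\frac{2Q}{qg(R)}\delta_R,
\]
and $e^{pU}-1\to0$ in $L^\theta(0,R)$ for every $0<\theta<\infty$. Moreover,
\[
\|\e U'\|_{L^\theta(0,R)}\le C_\theta
\begin{cases}\e\log\frac1\e,&0<\theta\le1,\\[2pt] \e^{2/\theta-1},&1<\theta<2.\end{cases}
\]
\end{theorem}

\begin{proof}
By \eqref{int}, the functions $U$, $U'$ and $\rho$ tend to zero locally uniformly on $[0,R)$. Since $\rho\ge0$ and $\int_0^Rr^{N-1}\rho\dd r=R^{N-1}Q$, we get $\rho\rightharpoonup Q\delta_R$.

Put $b=me^{qc}$, so that $n_+=be^{-qU}$, and note that $b\to A$ by \eqref{cm}. The three functions
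\[
e^{pU}-1,\qquad e^{-qU}-1-\frac\rho b,\qquad(\e U')^2-\frac{2\rho}{qg}
\]
are uniformly bounded, by $U\le c$, $n_-\le B$ and \eqref{key}. They tend to zero on $[0,R)$, hence in every $L^\theta$ by dominated convergence. This proves the other limits.

Next, $\int_0^R|\e U'|\dd r\le\e v(R)\lesssim\e\log\frac1\e$, and H\"older's inequality covers $\theta<1$. For $\theta>1$, \eqref{key} gives $\e v'\lesssim e^{qv/2}$, and therefore
\[
\int_0^R(\e v')^\theta\dd r\lesssim\e\int_0^Re^{(\theta-1)qv/2}v'\dd r\le C_\theta\,\e\, e^{(\theta-1)qv(R)/2}\le C'_\theta\,\e^{2-\theta}.\qedhere
\]
\end{proof}

\section{Pointwise structure of the layer}\label{s5}

\begin{theorem}[Main theorem]\label{main}
Let $U$ solve \textup{(N*)} with $0<A<B$ and arbitrary $p,q>0$. Then $U$ is strictly decreasing on $[0,R]$. There are $M,t_0>0$ such that the following hold for small $\e$, with $d$ and $\ell$ as in \eqref{ell}.
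\begin{itemize}
\item[(I)] If $d\ge\e(\log\frac1\e)^2$, then $|U(r)|\lesssim\e\log\frac1\e$ and $|U'(r)|+\rho(r)\le e^{-Md/\e}$.
\item[(II)] If $t:=(d+\ell)/\e\le t_0$, then
\begin{align}
U(r)&=\frac2q\log\frac{d+\ell}{\e}+\frac1q\log\frac{qA}{2g(R)}+O\Bigl(t^2+\e\log\frac1\e\Bigr),\label{U}\\
U'(r)&=-\frac{2}{q(d+\ell)}\bigl(1+O(t^2)\bigr),\label{dU}\\
\rho(r)&=\frac{2g(R)\e^2}{q(d+\ell)^2}\bigl(1+O(t^2)\bigr).\label{rho}
\end{align}
\end{itemize}
\end{theorem}

Lee's two pointwise theorems are the following special cases.

\begin{corollary}[{\cite[Theorem~5.1]{Lee}}]\label{c1}
\begin{itemize}
\item[(I)] For each $\kappa\in(0,1)$ there is $M_\kappa>0$ such that, for small $\e$,
\[
|U|\lesssim\e^\kappa\log\frac1\e\quad\text{and}\quad r^{N-1}|U'|\le e^{-M_\kappa/\e^{1-\kappa}}\qquad\text{on }[0,R-\e^\kappa].
\]
\item[(II)] Let $d\sim\gamma\e^\beta$ with $\gamma>0$ and $\beta>1$. Put $\bar\beta=\min\{\beta,2\}$ and
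\[
\Gamma=\begin{cases}
q\gamma,&1<\beta<2,\\[2pt]
q\gamma+\frac{2Ng(R)}{R(B-A)},&\beta=2,\\[4pt]
\frac{2Ng(R)}{R(B-A)},&\beta>2.
\end{cases}
\]
Then
\begin{gather*}
U(r)=-\frac2q(\bar\beta-1)\log\frac1\e+\frac2q\log\Biggl(\Gamma\sqrt{\frac{A}{2qg(R)}}\Biggr)+o(1),\\
U'(r)\sim-\frac2\Gamma\,\e^{-\bar\beta},\qquad\rho(r)\sim\frac{2qg(R)}{\Gamma^2}\,\e^{2-2\bar\beta}.
\end{gather*}
\end{itemize}
\end{corollary}

\begin{corollary}[{\cite[Theorem~5.2]{Lee}}]\label{c2}
\begin{itemize}
\item[(I)] If $0\le d\ll\e^2$, the formulas of Corollary~\ref{c1} for $\beta>2$ hold. If $\e^2\ll d\ll\e$, then
\begin{equation}\label{mid}
U(r)=\frac2q\log\frac d\e+\frac1q\log\frac{qA}{2g(R)}+o(1),\qquad U'(r)\sim-\frac2{qd},\qquad\rho(r)\sim\frac{2g(R)\e^2}{qd^2}.
\end{equation}
\item[(II)] Fix $\Theta\in(0,1)$, $\gamma>0$, $\tau\in\mathbb R$ and $n\ge2$, and let $\log^{(n)}$ denote the $n$-fold logarithm. If $\log\frac d\e=(\log\frac1\e)^{1-\Theta}$, then $U(r)\to0$ and $U'(r)\to0$. If
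\[
\log\frac d\e=-\gamma\Bigl(\log\frac1\e\Bigr)^{1-\Theta}\qquad\text{or}\qquad\log\frac d\e=-\gamma\log^{(n)}\frac1\e-\tau,
\]
then \eqref{mid} holds.
\end{itemize}
\end{corollary}

The distances in Corollary~\ref{c2}(II) are those written $\e^{\kappa(\e)}$, $\e^{\beta_1(\e)}$ and $\e^{\beta_2(\e)}$ in \cite{Lee}. For the last of them, \cite{Lee} obtains $U'$ and $\rho$ only when $n=2$ and $\gamma>2$.

\subsection{Proof of Theorem~\ref{main}}\label{s51}

Monotonicity follows from \eqref{gauss}, and (I) is \eqref{int}. To prove (II), put $\psi=n_+^{-1/2}$. Then
\[
0<\psi\le A^{-1/2},\qquad\psi'=-\frac q2v'\psi\le0.
\]
Multiplying \eqref{key} by $q\psi^2/(2g)$ gives $(\e\psi')^2=q/(2g)+O(\psi^2)$. Since $q/(2g)$ is bounded below by a positive constant,
\begin{equation}\label{slope}
\e|\psi'|=\sqrt{\frac q{2g}}+O(\psi^2)\quad\text{on }[0,R].
\end{equation}
The boundary condition $v'(R)=2/(q\ell)$ says that $\psi(R)=\ell|\psi'(R)|$. Hence
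\begin{equation}\label{mean}
\frac{\psi(r)}{t}=\frac1{\ell+d}\Bigl(\ell\,\e|\psi'(R)|+\int_r^R\e|\psi'|\dd s\Bigr).
\end{equation}
The right side is a weighted mean of the values of $\e|\psi'|$ on $[r,R]$.

We use this twice. By \eqref{slope}, $\e|\psi'|$ is bounded, so $\psi(r)\lesssim t$. As $\psi$ decreases, $\psi\lesssim t$ on all of $[r,R]$. On this interval we also have $|g-g(R)|\lesssim d\le\e t\lesssim t^2$, because $t\ge\ell_0\e$. Put $\omega=\sqrt{q/(2g(R))}$. Then \eqref{slope} and \eqref{mean} give
\[
\e|\psi'|=\omega+O(t^2)\ \text{ on }[r,R],\qquad\psi(r)=t\bigl(\omega+O(t^2)\bigr).
\]
For $t\le t_0$ with $t_0$ small, substitute these into the identities
\[
U=c+\frac1q\log(m\psi^2),\qquad U'=\frac2q\,\frac{\psi'}{\psi},\qquad\rho=\psi^{-2}-n_-.
\]
Using \eqref{cm} and $0<n_-\le B$, we obtain \eqref{U}--\eqref{rho}.\qed

\subsection{Proof of Corollaries~\ref{c1} and~\ref{c2}}

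The distances $d\ge\e^\kappa$ and $d=\e\exp((\log\frac1\e)^{1-\Theta})$ exceed $\e(\log\frac1\e)^2$ for small $\e$, so Theorem~\ref{main}(I) applies to them. In all other cases $t\to0$, and we use Theorem~\ref{main}(II). If $d\sim\gamma\e^\beta$, then $q(d+\ell)\sim\Gamma\e^{\bar\beta}$. If $d\ll\e^2$, then $d+\ell\sim\ell$. If $\e^2\ll d\ll\e$, then $d+\ell\sim d$. The last two distances in Corollary~\ref{c2}(II) lie in this third range.\qed

\section{The capacitance}\label{s6}

\begin{theorem}\label{cap}
Let $U$ solve \textup{(N*)}.
\begin{itemize}
\item[(I)] If $d/\e^2\to\infty$, then $\mathscr C(r)\to0$.
\item[(II)] If $d/\e^2\to\gamma\in(0,\infty)$, then
\[
\mathscr C(r)\to\frac{qR^N(B-A)}{2N}\cdot\frac{x}{(1+x)\log(1+x)},\qquad x=\frac\gamma{\ell_0}=\frac{\gamma qR(B-A)}{2Ng(R)}.
\]
This limit is strictly decreasing in $\gamma$ and is less than $qR^N(B-A)/(2N)$. It is strictly increasing in $R$ when the boundary value $g(R)$ is held fixed, as it is in the computation of \cite[Section~6]{Lee}.
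\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{gauss},
\[
\mathscr C(r)=\frac{R^N(B-A)}N\cdot\frac{1-J(r)/J(R)}{U(r)-U(R)}.
\]
In case (II), \eqref{U} and \eqref{dU} give $U(r)-U(R)\to\frac2q\log(1+x)$ and $J(r)/J(R)\to1/(1+x)$. This is the stated limit. In case (I), monotonicity gives $\liminf\,(U(r)-U(R))\ge\frac2q\log(1+x)$ for every $x>0$, while $0\le J(r)/J(R)\le1$. Hence $\mathscr C(r)\to0$.

The function $(1+x)\log(1+x)$ is strictly convex and vanishes at $0$ with slope $1$. So its quotient by $x$ increases strictly from $1$, which proves the claims about $\gamma$. For fixed $\gamma$ and $g(R)$, the number $x$ is proportional to $R$. The limit is then a constant multiple of
\[
R^{N-1}\cdot\frac{x}{1+x}\cdot\frac{x}{\log(1+x)},
\]
a product of positive, strictly increasing functions of $R$.
\end{proof}

\end{document}
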